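# On the generalized Fermat equation with one varying exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the primitive solutions of $ax^q+by^r=cz^n$ when $q,r$ are fixed and $n$ varies. We prove that the weak Bombieri–Lang conjecture implies that they give only finitely many triples $(x^q,y^r,z^n)$, for a set of pairs $(q,r)$ of density one. This set contains all pairs of primes congruent to $3$ modulo $4$. We prove a similar result for $ax^n+by^r=cz^n$.

§0. Introduction
§1. Abelian varieties with prescribed torsion
§2. Hypergeometric abelian schemes
§3. Modularity of the fibres
§4. Proofs of Theorems A, B and C

## §0. Introduction

Let $a,b,c$ be non-zero integers and let $q,r,n\ge2$. Consider the *generalized Fermat equation*
$$ax^q+by^r=cz^n.\tag{0.1}$$
An integer solution is *primitive* if $xyz\neq0$ and $\gcd(x,y,z)=1$. The signature $(q,r,n)$ is *hyperbolic* if $1/q+1/r+1/n<1$. For a fixed hyperbolic signature there are finitely many primitive solutions (cf. [Darmon–Granville]). The following is expected when the signature varies.

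**Fermat–Catalan Conjecture.** *For fixed $a,b,c$, the primitive solutions of (0.1), over all hyperbolic signatures, give only finitely many triples $(x^q,y^r,z^n)$.*

**Definition 0.1.** (i) We say that $\mathbf{FC}(q,r)$ holds if, for all $a,b,c$, the above finiteness holds when $q,r$ are fixed and $n$ varies.

(ii) We say that $\mathbf{FC}(\infty,r)$ holds if it holds, for all $a,b,c$, for the signatures $(n,r,n)$ with $r$ fixed and $n$ varying.

These statements follow from the $abc$ conjecture. Frey elliptic curves settle some individual equations, such as $x^n+y^n=z^2$ and $x^n+y^n=z^3$ (cf. [Darmon–Merel]), $x^2+y^4=z^n$ (cf. [Ellenberg]), and $x^2+y^6=z^n$ (cf. [Bennett–Chen]). For general exponents, [Darmon] proposed to use abelian varieties with real multiplication. This program is developed in [BCDF] and [Golfieri–Pacetti]. Its main obstacles are the absence of an analogue of Mazur's isogeny theorem, and the need to rule out congruences with finitely many Hilbert newforms. We know of no pair of primes $(q,r)$ for which the finiteness in Definition 0.1(i) has been proved, even for $a=b=c=1$.

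**Definition 0.2.** Consider the following conditions.

**(BL)** The rational points of a positive-dimensional variety of general type over a number field are not Zariski dense.

**(ES)**, for a totally real field $K$. For each Hilbert newform $f$ over $K$ of parallel weight $2$ and trivial character, there is an abelian variety $B_f/K$ such that, for all $p$, every $p$-adic representation attached to $f$ is a subquotient of $V_pB_f\otimes\overline{\mathbb Q}_p$.

Condition (BL) is the weak Bombieri–Lang conjecture. Two proofs of it have recently been announced, one by Alpöge and a collaborator and one by OpenAI, as reported in [Entire]. We have not examined them, and we keep (BL) as a hypothesis. Condition (ES) holds when $[K:\mathbb Q]$ is odd, by the theory of Shimura curves (cf. [Carayol]). To our knowledge it is open in general (cf. [Blasius]).

Our main results are the following.

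**Theorem A.** *Assume (BL). Suppose that $r$ has a prime factor $\equiv3\pmod4$, and that $q$ is even or has a prime factor $\equiv3\pmod 4$. Then $\mathbf{FC}(q,r)$ holds.*

**Theorem B.** *Assume (BL). If $r$ has a prime factor $\equiv3\pmod4$, then $\mathbf{FC}(\infty,r)$ holds.*

The integers with no prime factor $\equiv 3\pmod 4$ have density zero. Thus Theorem A applies to almost all pairs $(q,r)$.

**Corollary A.** *Under the assumptions of Theorem A, the equation $x^q+y^r=z^n$ has no solution in coprime positive integers if $n$ is large in terms of $q$ and $r$.*

**Corollary B.** *Under the assumptions of Theorem B, the equation $x^n+y^n=z^r$ has no solution in coprime positive integers if $n$ is large in terms of $r$.*

The congruence conditions serve only to guarantee (ES) and to avoid the prime $5$. Both theorems are cases of the following.

**Theorem C.** *Assume (BL). Let $r\ne5$ be an odd prime, and let $q$ be $\infty$ or a prime with $q\le r$ and $q\neq5$. Assume (ES) for $K=\mathbb Q(\cos\frac{2\pi}q,\cos\frac{2\pi}r)$, where $\cos\frac{2\pi}\infty=1$. Then $\mathbf{FC}(q',r')$ holds for all multiples $q'$ of $q$ and $r'$ of $r$ (with $q'=\infty$ if $q=\infty$).*

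We do not obtain $\mathbf{FC}(q,r)$ for all pairs, and our bounds on $n$ are not effective.

We follow the strategy of [Darmon], and use (BL) to remove its two obstacles. By [CHM], [Abramovich] and [Abramovich–Voloch], condition (BL) bounds the number of rational points in suitable families of varieties. We apply this to all twists of one Siegel modular variety. (For another use of (BL) on these varieties see [Abramovich–Várilly-Alvarado], and for related uniformity conjectures see [Rémond].) A single congruence or isogeny modulo a large prime $p$ then produces too many points on one twist. The constructions behind this are the gluing of [Frey–Kani], the four squares trick of [Zarhin], and Kneser's neighbouring lattices.

We carry this out in §1. In §2 we construct the abelian schemes that we need and describe their fibres. In §3 we show that all but finitely many relevant fibres are modular, along the chain of congruences introduced in [Darmon]. In §4 we prove the theorems. Condition (BL) is not used in §2 and §3.

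**Notations.** We write $G_K$ for the absolute Galois group of $K$, $I_v$ for an inertia group at $v$, and $\chi$ for the cyclotomic character. The degree of a polarization is the order of its kernel. Let $U=\mathbb P^1\setminus\{0,1,\infty\}$. For $t\in U(K)$ and a prime $v$ of a number field $K$, put
$$m_0(t,v)=\max(v(t),0),\quad m_1(t,v)=\max(v(1-t),0),\quad m_\infty(t,v)=\max(-v(t),0).$$
At most one of these is non-zero. We say that $t$ *meets* $i$ at $v$ if $m_i(t,v)>0$.

## §1. Abelian varieties with prescribed torsion

In this section $K$ is a number field, and we assume (BL).

### 1.1. Uniformity

We use two results.

- If $X\to S$ is a smooth family of positive-dimensional varieties of general type over an irreducible base, then some fibred power $X^m_S$ dominates a positive-dimensional variety of general type (cf. [Abramovich]).
- Given $g$, for all large $n$ every positive-dimensional subvariety of the moduli space $A_g(n)$ of principally polarized complex abelian varieties with full level $n$ structure is of general type (cf. [Brunebarbe]).

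The next Lemma is due to [CHM] and [Abramovich–Voloch]. We recall the proof since our fibres are not proper.

**Lemma 1.1.1.** *Let $f:X\to S$ be a morphism of quasi-projective $K$-schemes. Assume that all positive-dimensional subvarieties of its geometric fibres are of general type. Then $\#X_s(K)$ is bounded for $s\in S(K)$.*

*Proof.* We use induction on the largest dimension $e$ of a fibre, the case $e\le0$ being clear. By noetherian induction we may shrink $S$. We may also remove from $X$ a closed subset whose fibres have dimension $<e$. Pass to irreducible components, and replace $S$ by its normalization in the function field of $X$, which is finite over $S$. We may then assume that $f$ is smooth with geometrically integral fibres of dimension $e$. We may assume that $S$ is geometrically integral, since otherwise $S(K)$ is not dense.

By the fibred power theorem and (BL), the $K$-points of some $X_S^m$ lie in a proper closed subset $Z$. Shrink $S$ so that $Z$ contains no fibre. For $0\le j\le m$, let $Z_j\subset X^j_S$ be the closed set of points whose whole fibre in $X^m_S$ lies in $Z$. Thus $Z_0=\emptyset$ and $Z_m=Z$.

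Given $s\in S(K)$, take the largest $j$ for which there is a point $y\in X_s(K)^j$ outside $Z_j$. Then $j<m$, and $X_s(K)$ lies in the fibre of $Z_{j+1}\to X^j_S$ over $y$. This fibre is a proper closed subset of $X_s$. We conclude by applying the induction hypothesis to the restrictions of the maps $Z_{j+1}\to X_S^j$ over $X^j_S\setminus Z_j$. ∎

Let $O$ be the ring of integers of a totally real field. An *$O$-triple* is a polarized abelian variety $(X,\theta)$ with an action of $O$ by Rosati-invariant endomorphisms.

**Lemma 1.1.2.** *Given $O$, $g$ and $\delta$, there are integers $n$ and $\nu$ with the following property. For every $G_K$-module $T$, the $O$-triples over $K$ with $\dim X=g$, $\deg\theta=\delta$ and $X[n]\cong T$ lie in at most $\nu$ isomorphism classes over $\overline K$.*

*Proof.* Let $n=n_0\delta$, where $n_0\nmid\delta$ is a large prime. Let $M/K$ be the quasi-projective fine moduli scheme of pairs $(X,\theta)$ of dimension $g$ and degree $\delta$ with a basis of $X[n]$. On a connected component of $M_{\mathbb C}$, the group $\ker\theta$ and its pairing are constant. Dividing by a maximal isotropic subgroup gives a quasi-finite map from this component to $A_g(n_0)$. Hence all positive-dimensional subvarieties of $M_{\mathbb C}$ are of general type.

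The group $G=\mathrm{GL}_{2g}(\mathbb Z/n)$ acts on $M$. The pairs $(X,\theta)$ over $K$ with $X[n]\cong T$ give $K$-points of the twist of $M$ by $T$. Let $V^\circ$ be the free locus in a faithful linear representation of $G$ over $K$. By Hilbert's Theorem 90, every $G$-torsor over $K$ is the fibre of $V^\circ\to V^\circ/G$ over a $K$-point. So every twist of $M$ is a fibre of $(M\times V^\circ)/G\to V^\circ/G$ over a $K$-point. Lemma 1.1.1 now bounds the number of pairs $(X,\theta)$.

It remains to bound the number of $O$-actions on a given pair. The Rosati-invariant endomorphisms form a lattice of rank $\le4g^2$. On it, $\mathrm{Tr}(\varphi^2\mid H_1)$ is positive definite and integer-valued. The images of a fixed basis of $O$ have bounded norm, so there are boundedly many possibilities for them. ∎

### 1.2. Congruences

**Proposition 1.2.1.** *Let $A,B$ be polarized abelian varieties over $K$ with $\mathrm{Hom}(A_{\overline K},B_{\overline K})=0$. Let $p$ be a prime which is large in terms of $K$, the dimensions, and the degrees of the polarizations. Then the $G_K$-modules $A[p]$ and $B[p]$ have no common Jordan–Hölder factor.*

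*Proof.* Suppose that $W$ is a common factor, and put $W^*=\mathrm{Hom}(W,\mu_p)$. The sum of four squares is a split form over $\mathbb F_p$. Write $\mathbb F_p^4=I\oplus I'$ with $I,I'$ totally isotropic. Then
$$A^4[p]=P\oplus P',\qquad P=A[p]\otimes I,\quad P'=A[p]\otimes I'.$$
The summands are $G_K$-stable, isotropic, and dual to each other under the Weil pairing.

Choose submodules $P_1\subset P_2\subset P$ with $P_2/P_1\cong W$, and put $H_A=P_1\oplus(P_2^\perp\cap P')$. Then $H_A$ is isotropic, and $H_A^\perp/H_A\cong W\oplus W^*$ with its standard alternating form. Define $H_B\subset B^4[p]$ in the same way.

For $u\in\mathbb F_p^\times$, let $\Gamma_u\subset H_A^\perp/H_A\times H_B^\perp/H_B$ be the graph of the anti-isometry $(w,w^*)\mapsto(uw,-u^{-1}w^*)$. Its preimage $H_u$ is a $G_K$-stable maximal isotropic subgroup of $X[p]$, where $X=A^4\times B^4$. If $\theta$ is the product polarization, then $p\theta$ descends to a polarization of $X_u=X/H_u$ of degree $\deg\theta$. Also $X_u[n]\cong X[n]$ whenever $p\nmid n$. By Lemma 1.1.2, the $p-1$ polarized varieties $X_u$ lie in boundedly many classes over $\overline K$.

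On the other hand, $X_u$ contains $A'=A^4/H_A$ and $B'=B^4/H_B$, with induced polarizations independent of $u$. Moreover $X_u=(A'\times B')/\Gamma_u$. Since $\mathrm{Hom}(A_{\overline K},B_{\overline K})=0$, an isomorphism $X_u\to X_{u'}$ restricts to polarized automorphisms of $A'$ and of $B'$, which together carry $\Gamma_u$ to $\Gamma_{u'}$. A polarized abelian variety of dimension $g$ has at most $\#\mathrm{GL}_{2g}(\mathbb Z/3)$ automorphisms. So each class contains boundedly many $X_u$, and $p$ is bounded. ∎

### 1.3. Isogenies

**Proposition 1.3.1.** *Let $E$ be a totally real field with ring of integers $O$. Let $A$ be an $O$-triple over $K$ of dimension $[E:\mathbb Q]$ with $\mathrm{End}_O(A_{\overline K})=O$. Let $p$ be a prime which is large in terms of $K$, $E$, and the degree of the polarization. Then $A[\mathfrak p]$ is irreducible over $O/\mathfrak p$ for every $\mathfrak p\mid p$.*

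*Proof.* For large $p$, the Weil pairing comes from a perfect alternating $O_{\mathfrak p}$-bilinear form on $T_{\mathfrak p}A$. Suppose that $e_1,e_2$ is a basis of $T_{\mathfrak p}A$ such that $e_1$ spans a stable line modulo $\mathfrak p$.

Give $O_{\mathfrak p}^3$ the standard scalar product. There are at least $p+1$ isotropic lines $u\subset(O/\mathfrak p)^3$. For each of them put
$$L_u=\{x\in O_{\mathfrak p}^3:\ x\cdot u=0 \bmod\mathfrak p\},\qquad \Lambda_u=(e_1\otimes L_u^\vee)\oplus(e_2\otimes L_u)\subset V_{\mathfrak p}(A^3),$$
where $L_u^\vee$ is the dual lattice. The lattice $\Lambda_u$ is self-dual. It is $G_K$-stable because $\mathfrak pL_u^\vee\subset L_u\subset L_u^\vee$.

Replace $T_{\mathfrak p}(A^3)$ by $\Lambda_u$, and keep the Tate modules at all other primes of $O$. This gives an $O$-triple $X_u$ over $K$, with a polarization of the same degree as that of $A^3$. We have $X_u[n]\cong A^3[n]$ for $p\nmid n$. By Lemma 1.1.2 the $X_u$ lie in boundedly many classes over $\overline K$.

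An isomorphism $X_u\to X_{u'}$ is a matrix $\gamma\in \mathrm{GL}_3(E)$ with ${}^t\gamma\gamma=1$. It preserves $O_{\mathfrak q}^3$ for all $\mathfrak q\ne\mathfrak p$, and $\gamma L_u=L_{u'}$. Hence $\gamma O^3_{\mathfrak p}$ is a self-dual lattice between $L_{u'}$ and $L_{u'}^\vee$. There are at most two such lattices, since they correspond to isotropic lines in the non-degenerate plane $L_{u'}^\vee/L_{u'}$.

If $u_1$ and $u_2$ lead to the same lattice, they differ by an orthogonal matrix with entries in $O$. As $E$ is totally real, this is one of the $48$ signed permutation matrices. So each class contains at most $96$ of the $X_u$, and $p$ is bounded. ∎

## §2. Hypergeometric abelian schemes

Let $\gamma_0,\gamma_1,\gamma_\infty$ be standard generators of $\pi_1(U(\mathbb C))$, with product $1$. Consider a representation in $\mathrm{SL}_2$ over a field in which these have traces $\alpha,\beta,2$. The commutator of $\gamma_0$ and $\gamma_1$ then has trace $2+(\alpha-\beta)^2$. If $\alpha\ne\beta$, the representation is therefore absolutely irreducible, and it is determined by the three traces. It is given by
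$$\sigma_0=\begin{pmatrix}\alpha&-1\\1&0\end{pmatrix},\qquad \sigma_\infty=\begin{pmatrix}1&\beta-\alpha\\0&1\end{pmatrix},\qquad\sigma_1=(\sigma_\infty\sigma_0)^{-1}.\tag{2.1}$$

Now let $\zeta,\xi\in\mathbb C$ be roots of unity such that $\alpha=\zeta+\zeta^{-1}$ and $\beta=\xi+\xi^{-1}$ are distinct. Let $E=\mathbb Q(\alpha,\beta)\subset\mathbb R$, with ring of integers $O$. Families of the following kind appear in [Cohen–Wolfart] and [Darmon].

**Proposition 2.1.** *There is a polarized abelian scheme $\mathcal A=\mathcal A(\alpha,\beta)$ over $U_E$, of relative dimension $[E:\mathbb Q]$, with a Rosati-invariant action of $O$, whose rational Betti local system is (2.1) over $E$.*

*Proof.* For each embedding of $E$ in $\mathbb R$, the local system (2.1) is irreducible and rigid, with quasi-unipotent local monodromy. Hence it underlies a polarizable complex variation of Hodge structure (cf. [Simpson]). The polarization is indefinite, because $\sigma_\infty$ is a non-trivial unipotent. By irreducibility it is a real multiple of $\sqrt{-1}\det(x,\bar y)$. The Hodge filtration is thus a holomorphic line subbundle on which this form is definite, and its orthogonal is its complex conjugate. We obtain a real variation of type $\{(-1,0),(0,-1)\}$, polarized by $\pm\det$.

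The sum over all embeddings is a variation on the lattice $O^2$. It is polarized by $\mathrm{Tr}_{E/\mathbb Q}(\epsilon\det)$, for $\epsilon\in E$ with suitable signs. By [Deligne], 4.4.3, it comes from an abelian scheme $\mathcal A$ over $U_{\mathbb C}$. After spreading out and specializing, we may assume that $\mathcal A$ is defined over $U_{\overline{\mathbb Q}}$. The traces of (2.1) generate $E$, so $\mathrm{End}(\mathcal A)\otimes\mathbb Q=E$.

Let $\tau\in G_E$. On $\lambda$-adic Tate modules, the local monodromies of ${}^\tau\mathcal A$ are conjugate to the powers $\sigma_i^{\chi(\tau)^{-1}}$. Since $\tau$ fixes $\alpha$ and $\beta$, their traces are again $\alpha,\beta,2$. So the $E$-linear maps from the Betti local system of ${}^\tau\mathcal A$ to that of $\mathcal A$ form a line over $E$. By the theorem of the fixed part, this line is a Hodge structure of weight $0$ with an action of $E$. Over $\mathbb R$ it is a sum of one-dimensional Hodge structures, so it has type $(0,0)$. Its non-zero elements are therefore quasi-isogenies.

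By (2.1), $\mathcal A$ has totally toric reduction at $\infty$. The rational cocharacter group of this torus is a line over $E$, and $\tau$ identifies it with the corresponding line for ${}^\tau\mathcal A$. Let $\mu_\tau:{}^\tau\mathcal A\to\mathcal A$ be the unique $E$-linear quasi-isogeny compatible with this identification. By uniqueness, the $\mu_\tau$ satisfy the cocycle condition. They are trivial on $G_L$ for some finite Galois extension $L/E$ over which $\mathcal A$, its endomorphisms, and a splitting of the torus are defined.

As in [Ribet], §8, the average of the $\mu_\tau$ is an idempotent of the Weil restriction of $\mathcal A$ from $L(t)$ to $E(t)$. It cuts out a model of $\mathcal A$ over $E(t)$, up to isogeny, with its action of $E$. After a further isogeny $O$ acts. This model extends over $U_E$ by the Néron–Ogg–Shafarevich criterion. Any polarization will do, since a positive involution of the totally real field $E$ is trivial. ∎

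For a prime $\lambda$ of $E$, the Weil pairing gives $\det T_\lambda\mathcal A=\chi$.

**Lemma 2.2.** *Let $(\alpha',\beta')$ be a second pair, generating a subfield $E'\subset E$. Let $\lambda$ be a prime of $E$ above a prime $\lambda'$ of $E'$, with $\alpha\equiv\alpha'$, $\beta\equiv\beta'$ and $\alpha\not\equiv\beta$ modulo $\lambda$. Then the geometric monodromy of $\mathcal A[\lambda]$ is the reduction of (2.1). Moreover, $\mathcal A[\lambda]$ is a twist of $\mathcal A(\alpha',\beta')[\lambda']\otimes O/\lambda$ by a character of $G_E$.*

*Proof.* The two geometric representations have the same traces and are absolutely irreducible. Apply Schur's Lemma. ∎

**Lemma 2.3.** *Let $K\supset E$ be a number field. There is an integer $N_0$ such that the following hold for all $t\in U(K)$ and all primes $v\nmid N_0$ of $K$.*

*(i) If $t$ meets none of $0,1,\infty$ at $v$, then $\mathcal A_t$ has good reduction at $v$.*

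*(ii) Let $m=m_i(t,v)>0$, and let $\lambda$ and $v$ have different residue characteristics. Then the image of $I_v$ on $T_\lambda\mathcal A_t$ is topologically generated by the $m$-th power of a generator of the local monodromy at $i$.*

*(iii) Let $m=m_i(t,v)>0$, and let $\sigma_i$ be unipotent. Then $\mathcal A_t$ has totally toric reduction at $v$. Suppose moreover that $v$ and a prime $\mathfrak p$ of $E$ lie above $p$, and that $p\mid m$. Then $\mathcal A_t[\mathfrak p]|_{G_{K_v}}$ is, up to an unramified twist of order at most $2$, an extension of $O/\mathfrak p$ by $O/\mathfrak p(1)$ whose Kummer class lies in $O_{K_v}^\times\otimes O/\mathfrak p$.*

*Proof.* Take $N_0$ divisible by $2$, by the orders of $\zeta$ and $\xi$, and by the discriminant of $K$. Enlarge it so that $\mathcal A$ extends to an abelian scheme over $U_{O_K[1/N_0]}$, and to a semi-abelian scheme with toric fibres along the sections $i$ for which $\sigma_i$ is unipotent. This gives (i) and the first assertion of (iii). Assertion (ii) follows from Abhyankar's Lemma (cf. [Beckmann]).

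For the rest of (iii), note that $G_{K_v}$ acts on the character group of the torus through roots of unity of $E$, hence through $\pm1$. This gives the shape of $\mathcal A_t[\mathfrak p]$. It remains to show that the Kummer class has valuation zero in $O/\mathfrak p$, which may be checked over the completed maximal unramified extension of $K_v$.

Let $R_0$ be the ring of integers of that field and $R=R_0[[s]]$, where $s$ is the standard coordinate at $i$. Put $g=[E:\mathbb Q]$. By [Faltings–Chai], Chapter III, §7, there is an exact sequence
$$0\to\mu_p^g\to\mathcal A[p]\to(\mathbb Z/p)^g\to0$$
over $R[1/s]$. Since $\mathrm{Pic}(R[1/s])=0$, its class is a matrix with entries in $R[1/s]^\times=R^\times\times s^{\mathbb Z}$, modulo $p$-th powers. At $t$ the coordinate $s$ has valuation $m$. So all entries specialize to elements whose valuation is divisible by $p$. ∎

## §3. Modularity of the fibres

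From now on $q$, $r$ and $K$ are as in Theorem C. Let $\xi=-e^{2\pi i/r}$. Let $\zeta$ be $e^{2\pi i/q}$ if $q$ is an odd prime, $\sqrt{-1}$ if $q=2$, and $1$ if $q=\infty$. Then $\alpha\neq\beta$ and $E=K$. Moreover
$$\sigma_1^r=-1,\qquad\sigma_0^q=1\ \ (q\text{ odd}),\qquad\sigma_0^2=-1\ \ (q=2).\tag{3.1}$$
We call $\infty$ a *cusp*, and also $0$ if $q=\infty$. The local monodromy at a cusp is unipotent.

**Definition 3.1.** For integers $e,N\ge1$, let $T(e,N)$ be the set of $t\in U(\mathbb Q)$ such that, for all primes $v\nmid N$,

- $r\mid m_1(t,v)$,
- $q\mid m_0(t,v)$ if $q\ne\infty$, and
- $e\mid m_i(t,v)$ for every cusp $i$.

Enlarging $N$ enlarges $T(e,N)$. We take $N$ divisible by the integers $N_0$ of Lemma 2.3 for the finitely many families used below.

**Fact 3.2** (cf. [Darmon1], [Darmon–Granville]). *Let $Y$ be a smooth projective geometrically connected curve of genus $g$ over a number field, with a model outside a finite set of primes. Let $Q_j$ be distinct rational points, and let $n_j\ge1$ be integers with $2g-2+\sum(1-1/n_j)>0$. Then there are only finitely many rational points $P$ such that $n_j$ divides the intersection number $(P\cdot Q_j)_v$ for all $j$ and all $v$ outside that set.*

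In particular, $T(e,N)$ is finite for $e\ge7$.

Call an $\ell$-adic representation of rank $2$ of $G_K$, or of some $G_{K_v}$, *admissible* if its determinant is $\chi$ and, above $\ell$, it is potentially semistable with Hodge–Tate weights $0,1$ for every embedding. The $\lambda$-adic Tate modules of the fibres of $\mathcal A$, and their quadratic twists, are admissible.

**Fact 3.3** (cf. [Breuil–Diamond], Théorème 3.2.2). *Let $\ell\ge7$. Let $\bar\rho:G_K\to\mathrm{GL}_2(\overline{\mathbb F}_\ell)$ be modular, with determinant $\chi$, and irreducible on $G_{K(\mu_\ell)}$.*

*(i) Every admissible lift of $\bar\rho$ which is unramified almost everywhere comes from a Hilbert newform of parallel weight $2$.*

*(ii) Let $\Sigma$ be a finite set of primes containing those above $\ell$ and those where $\bar\rho$ ramifies. For $v\in\Sigma$, let $\rho_v$ be an admissible lift of $\bar\rho|_{G_{K_v}}$. Then $\bar\rho$ has an admissible lift, unramified outside $\Sigma$, whose Weil–Deligne representation at each $v\in\Sigma$ has the same inertial action and monodromy operator as that of $\rho_v$.*

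**Lemma 3.4.** *Assume $r\ge7$. Let $\alpha'\in\{\alpha,2\}$, and let $\lambda$ be a prime of $\mathbb Q(\alpha',\beta)$ above a prime $\ell\in\{q,r\}$ with $\ell\ge7$. Assume $\alpha'\not\equiv\beta\pmod\lambda$. Then, for all but finitely many $t\in T(1,N)$, the representation $\mathcal A(\alpha',\beta)_t[\lambda]$ is absolutely irreducible on $G_{K(\mu_\ell)}$.*

*Proof.* Discard the finite set $T(\ell,N)$. Then $\ell\nmid m_i(t,v)$ for some cusp $i$ and some $v\nmid N$. By Lemmas 2.2 and 2.3(ii), the image of $G_K$ contains a non-trivial unipotent. If $G_K$ stabilizes no line, the image contains two unipotents with different fixed lines. They have determinant $1$, so they lie in the image of $G_{K(\mu_\ell)}$, and the assertion follows.

If $G_K$ stabilizes a line, then $t$ lifts to a $K$-point $P$ of the finite étale cover of $U_K$ which parametrizes lines. Let $Y$ be the smooth compactification of a geometrically connected component of this cover. Let $g$ be its genus and $D$ its degree. The unipotent $\sigma_\infty$ fixes one line and permutes the others in cycles of length $\ell$. The geometric monodromy fixes no line. Hence $D\ge7$, and there are at most $(D+6)/7$ points over $\infty$.

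For a point $Q$ over $0$, $1$ or $\infty$, with ramification index $e_Q$, define
$$n_Q=\begin{cases}r/e_Q&\text{if $Q$ lies over }1,\\ q/e_Q&\text{if $Q$ lies over $0$ and }\alpha'\ne2,\\1&\text{otherwise.}\end{cases}$$
These are integers by (3.1). The sum of the $1/n_Q$ over $1$ equals $D/r\le D/7$. The sum over $0$ equals $D/q$ if $\alpha'\ne2$. If $\alpha'=2$, it is at most $(D+6)/7$, since $\sigma_0$ is then a non-trivial unipotent. In both cases it is at most $D/2$. By the Riemann–Hurwitz formula,
$$2g-2+\sum_Q\Big(1-\frac1{n_Q}\Big)=D-\sum_Q\frac1{n_Q}\ \ge\ \frac{3D-12}{14}>0.$$

Extend the base field so that all $Q$ are rational. Outside a fixed finite set of primes, if $P$ meets a point $Q$ over $i$ at $v$, then $m_i(t,v)=e_Q\,(P\cdot Q)_v$. Thus $n_Q\mid(P\cdot Q)_v$. By Fact 3.2 there are finitely many such $P$. ∎

**Proposition 3.5.** *For all but finitely many $t\in T(1,N)$, the abelian variety $\mathcal A(\alpha,\beta)_t$ is modular over $K$.*

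*Proof.* The Frobenius traces on the $\lambda$-adic Tate modules of a fibre lie in its field of real multiplication and do not depend on $\lambda$. So it suffices to prove modularity for one $\lambda$.

If $r=3$, then $K=\mathbb Q$ and the fibres are elliptic curves, which are modular by [BCDT]. Assume $r\ge7$.

First consider $\mathcal A(\alpha',\beta)$ with $\alpha'\in\{\alpha,2\}\cap\mathbb Z\subset\{0,-1,2\}$. For $\lambda\mid r$ we have $\beta\equiv-2\not\equiv\alpha'$. By Lemma 2.2, $\mathcal A(\alpha',\beta)_t[\lambda]$ is a twist of the $r$-torsion of the elliptic curve $\mathcal A(\alpha',-2)_t$ over $\mathbb Q$. By Lemma 3.4, for all but finitely many $t$ it is absolutely irreducible on $G_{K(\mu_r)}$. It is then modular over the abelian field $K$, by [BCDT] and cyclic base change (cf. [Langlands]). Fact 3.3(i) shows that $\mathcal A(\alpha',\beta)_t$ is modular. This settles the cases $q\in\{2,3,\infty\}$.

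If $q\ge7$ is finite, take $\lambda\mid q$. Then $\alpha\equiv2$, and $2-\beta=(1-\xi)(1-\xi^{-1})$ is a unit. By Lemma 2.2, $\mathcal A(\alpha,\beta)_t[\lambda]$ is a twist of a residual representation of $\mathcal A(2,\beta)_t$. The latter variety is modular for all but finitely many $t$, by the previous paragraph. We conclude again by Lemma 3.4 and Fact 3.3(i). ∎

## §4. Proofs of Theorems A, B and C

### 4.1. Large prime exponents

We keep the notation of §3 and write $\mathcal A=\mathcal A(\alpha,\beta)$. We assume (BL), and (ES) for $K$.

**Theorem 4.1.1.** *For every $N$ there is a $p_0$ such that the union of the sets $T(p,N)$, over all primes $p>p_0$, is finite.*

The proof occupies this subsection. Let $p>N$ be a prime and $t\in T(p,N)$. Choose a non-zero integer $d$ such that, for all primes $v\nmid N$,
$$v(d)\equiv\begin{cases}m_1(t,v)+m_0(t,v)/2&\text{if }q=2,\\ m_1(t,v)&\text{otherwise}\end{cases}\pmod 2.$$
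Let $A/K$ be the quadratic twist of $\mathcal A_t$ by $d$. It is an $O$-triple whose polarization has degree independent of $t$. Choose a prime $\mathfrak p\mid p$ of $E$, and put $\bar\rho=A[\mathfrak p]$.

**Lemma 4.1.2.** *Let $v\nmid N$ be a prime of $K$. If $t$ meets a cusp at $v$, then $A$ has totally toric reduction at $v$. Otherwise $A$ has good reduction at $v$. The representation $\bar\rho$ is unramified outside $Np$, and at each $v\mid p$ it has a crystalline admissible lift.*

*Proof.* If $t$ meets none of $0,1,\infty$ at $v$, then $v(d)$ is even and Lemma 2.3(i) applies.

Suppose that $t$ meets a point which is not a cusp. By Lemma 2.3(ii) and (3.1), inertia acts on the Tate modules of $\mathcal A_t$ through $\pm1$, and it acts non-trivially exactly when $v(d)$ is odd. Hence $A$ has good reduction.

Suppose that $t$ meets a cusp $i$. Then $v(d)$ is even and $p\mid m_i(t,v)$. By Lemma 2.3(iii) the reduction is totally toric. If $v\nmid p$, inertia acts through the $p$-th power of a unipotent, hence trivially modulo $\mathfrak p$.

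Finally let $v\mid p$. If $A$ has good reduction, $T_{\mathfrak p}A$ is the required lift. Otherwise, lift the Kummer class of Lemma 2.3(iii) to $O_{K_v}^\times\otimes O_{\mathfrak p}$. The corresponding extension of $O_{\mathfrak p}$ by $O_{\mathfrak p}(1)$ is crystalline. Its twist by the unramified character is the required lift. ∎

**Lemma 4.1.3.** *Suppose that $t$ meets a cusp at some prime $v_0\nmid N$. If $p$ is large, independently of $t$, then $\bar\rho$ is absolutely irreducible on $G_{K(\mu_p)}$.*

*Proof.* The algebra $\mathrm{End}(A_{\overline K})\otimes\mathbb Q$ acts faithfully on the rational character group of the toric reduction at $v_0$, which is a line over $E$. Hence $\mathrm{End}_O(A_{\overline K})=O$. By Proposition 1.3.1, $\bar\rho$ is irreducible. Since it is odd, it is absolutely irreducible.

Suppose that it becomes reducible on $G_{K(\mu_p)}$ over $\overline{\mathbb F}_p$. Since $K(\mu_p)/K$ is cyclic, $\bar\rho$ is then induced from the quadratic subextension. This subextension is ramified at any $v\mid p$, because $p$ is unramified in $K$. The image of $\bar\rho$ has order prime to $p$, so the image of $I_v$ is cyclic. A generator exchanges two lines, so its square is scalar. Thus the two characters $\eta$ and $\chi\eta^{-1}$ of $I_v$ on $\bar\rho$ satisfy $(\eta^2\chi^{-1})^2=1$.

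Let $\omega_h$ denote a fundamental character of level $h$, which has order $p^h-1$. For some $h$ we have $\eta=\omega_h^{\sum_{j<h}a_jp^j}$ with all $a_j\in\{0,1\}$. This follows from [Raynaud], Corollaire 3.4.4, in the case of good reduction, and it is clear in the toric case. Therefore $p^h-1$ divides $2\sum_{j<h}(2a_j-1)p^j$. This integer is non-zero, and its absolute value is at most $2(p^h-1)/(p-1)<p^h-1$. This is a contradiction. ∎

**Lemma 4.1.4.** *There is an abelian variety $B/K$, depending only on $q,r,N$, with the following property. If $A$ is modular and $\bar\rho$ is absolutely irreducible on $G_{K(\mu_p)}$, then $A[p]$ and $B[p]$ have a common Jordan–Hölder factor.*

*Proof.* For $v\mid N$, the variety $A$ becomes semistable over $K_v(A[15])$. This extension has bounded degree, so there are finitely many possibilities for it. Hence the conductor of $V_{\mathfrak p}A$ at $v$ is bounded independently of $t$ and $p$.

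Apply Fact 3.3(ii) with $\Sigma$ the set of primes dividing $Np$. At $v\mid N$ use the local lifts $T_{\mathfrak p}A$, and at $v\mid p$ use the crystalline lifts of Lemma 4.1.2. By Fact 3.3(i), the resulting lift comes from a newform $f$ of parallel weight $2$ and trivial character. By local-global compatibility (cf. [Carayol], [Taylor], [Skinner]), the level of $f$ divides a fixed power of $N$.

There are finitely many such newforms. Let $B$ be the product of the corresponding varieties $B_f$ given by (ES). Then $\bar\rho\otimes\overline{\mathbb F}_p$ is a Jordan–Hölder factor of both $A[p]\otimes\overline{\mathbb F}_p$ and $B[p]\otimes\overline{\mathbb F}_p$. So $A[p]$ and $B[p]$ have a common factor over $\mathbb F_p$. ∎

*Proof of Theorem 4.1.1.* Fix a polarization of $B$. Let $N'$ be a multiple of $N$ divisible by the primes of bad reduction of $B$. Let $F$ be the union of $T(7,N')$ and the set of exceptions in Proposition 3.5. This set is finite and independent of $p$.

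Suppose that $t\in T(p,N)\setminus F$. Then $A$ is modular. Since $t\notin T(7,N')$, it meets a cusp at some $v_0\nmid N'$. At $v_0$ the variety $A$ has totally toric reduction, while $B$ has good reduction. Hence $\mathrm{Hom}(A_{\overline K},B_{\overline K})=0$.

If $p$ is large, Lemmas 4.1.3 and 4.1.4 show that $A[p]$ and $B[p]$ have a common Jordan–Hölder factor. This contradicts Proposition 1.2.1. So $T(p,N)\subset F$ for all large $p$. ∎

### 4.2. End of the proofs

*Proof of Theorem C.* Consider a primitive solution of signature $(q',r',n)$, or of signature $(n,r',n)$ if $q=\infty$. Let $t$ be the quotient of the first term of (0.1) by its right-hand side. A prime not dividing $abc$ divides at most one of $x,y,z$. Hence $t\in T(n,N)$, provided $abc\mid N$.

The greatest common divisor of the three terms of (0.1) divides $abc$. So each value of $t$ comes from finitely many triples, and it suffices to show that finitely many values of $t$ occur.

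For $n\le6$ this is Fact 3.2, applied to each of the hyperbolic signatures concerned. Let $n\ge7$, and let $p_0$ be as in Theorem 4.1.1. Either $n$ has a prime factor $p>p_0$, or its least divisor $e\ge7$ satisfies $e\le6p_0$. In the first case $t$ lies in the finite set of Theorem 4.1.1. In the second case it lies in one of the finite sets $T(e,N)$ with $7\le e\le6p_0$. ∎

*Proof of Theorems A and B.* Choose prime factors of the fixed exponents which are $\equiv3\pmod4$, or equal to $2$ in the case allowed in Theorem A. Exchange the first two terms of (0.1) if necessary, so that these primes are ordered as in Theorem C. For a prime $\ell\equiv3\pmod4$, the field $\mathbb Q(\cos\frac{2\pi}\ell)$ is abelian of odd degree $(\ell-1)/2$. So $[K:\mathbb Q]$ is odd, (ES) holds, and Theorem C applies. ∎

*Proof of Corollaries A and B.* In Corollary A we have $z\ge2$. In Corollary B we have $\max(x,y)\ge2$. Since the $n$-th powers of these integers take finitely many values, $n$ is bounded. ∎
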